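\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\DeclareMathOperator{\Dol}{Dol}
\DeclareMathOperator{\Gab}{Gab}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Strange duality in any number of variables]{Strange duality of weighted homogeneous polynomials in any number of variables}
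\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J33, 32S25, 14E18}
\begin{abstract}
We consider a weighted homogeneous polynomial $f$ in $n\ge 3$ variables with $N$ monomials and its transpose $f^t$. We attach a Dolgachev ring to $f$ and a Gabrielov ring to $f^t+y_1\cdots y_N$, and we show that they coincide. This extends the equality of Dolgachev and Gabrielov numbers, proved by Ebeling and Takahashi for $n=N=3$. For invertible polynomials with positive Gorenstein parameter it follows, in every dimension, that the quotient stack defined by $f$ and the singularity $f^t+y_1\cdots y_n=0$ determine each other.
\end{abstract}
\maketitle

\section*{Introduction}

Mirror symmetry suggests that an algebraic variety can be rebuilt from the loops in its mirror partner. Arnold's strange duality \cite{A} is among the oldest examples of mirror symmetry, but it is usually stated as a coincidence of two lists of numbers. In this paper, we replace this coincidence by an isomorphism of graded rings. It holds in any number $n\ge3$ of variables and for weighted homogeneous polynomials which need not be invertible.

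Let $f(x,y,z)$ be an invertible polynomial, $G_f$ its maximal abelian symmetry group, and $f^t$ its Berglund--H\"ubsch transpose \cite{BH}. The stack $[(f^{-1}(0)\setminus\{0\})/G_f]$ is a weighted projective line, whose orders of isotropy are the Dolgachev numbers. The polynomial $f^t+xyz$ is related, by a coordinate change or by a deformation, to a normal form
\[
T_{\gamma_1,\gamma_2,\gamma_3}:\quad x^{\gamma_1}+y^{\gamma_2}+z^{\gamma_3}+axyz,
\]
whose exponents are the Gabrielov numbers. Ebeling and Takahashi \cite{ET1} computed both triples for each of the five types of invertible polynomials and proved that they are equal. They later extended this to pairs with a group action \cite{ET2,ET3}. The correspondence between weighted projective lines and the polynomials $T_{\gamma_1,\gamma_2,\gamma_3}$ has been lifted to Frobenius manifolds \cite{ST} and to Fukaya categories \cite{Ke}. All these results concern three variables and start from the normal form. In more variables one knows dualities of Euler characteristics and Hodge numbers \cite{Kr,EG,HL}, but the normal form is no longer available (Remark~\ref{rem:nonormal}).

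We therefore work with rings. On one side we take the stack $\X_{(f,G)}=[(f^{-1}(0)\setminus\{0\})/G]$ for a subgroup $G\subset G_f$ of finite index, and the sections of all powers of its canonical bundle $K$. On the other side we take $F_f=f^t+y_1\cdots y_n$, the dual group $H$, and the formal loops $y(t)$, twisted by $H$, with $\ord_tF_f(y(t))\ge k$. This condition has codimension at least $k$. The components of codimension exactly $k$, for all $k\in\ZZ$, span a ring in which one multiplies by letting two loops collide. Its quotient by the class of the hypersurface $F_f=0$ is the Gabrielov ring $\Gab(F_f,H)$. Our main theorem reads as follows for invertible polynomials.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $f$ be an invertible polynomial in $n\ge3$ variables and let $G$ and $H$ be dual groups. Then there is an isomorphism of graded rings
\[
\Gab(F_f,H)\otimes\CC\;\simeq\;\bigoplus_{k\in\ZZ}H^0(\X_{(f,G)},K^{k}).
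\]
The part with $k\ge0$ is an invariant of the germ $(F_f^{-1}(0),0)$ with its $H$-action.
\end{theorem*}

Theorem~\ref{thm:main} also covers polynomials with more than $n$ monomials. When the coefficients of $f^t$ are allowed to vary, it recovers every graded piece of $\CC[x]/(f)$. Since the Gabrielov ring does not depend on coordinates, the duality becomes a statement about isomorphism classes:

\begin{theorem*}[Theorem \ref{thm:class}]
Let $f$ and $f'$ be invertible polynomials in $n\ge 3$ variables with positive Gorenstein parameters. The singularities $F_f=0$ and $F_{f'}=0$ at the origin are isomorphic if and only if the stacks $\X_{(f,G_f)}$ and $\X_{(f',G_{f'})}$ are isomorphic.
\end{theorem*}

Multiplying by collision is not a new idea. It is the fusion of Beilinson and Drinfeld \cite{BD}, carried over to formal loop spaces by Kapranov and Vasserot \cite{KV}. Closest to our setting is the recent work of Budur \cite{Bu}, who develops a fusion product on the cohomology of contact loci for the purposes of mirror symmetry. We need only an elementary version for cycles, which we set up directly. The relation between codimensions of contact loci and log canonical singularities is due to Musta\c{t}\u{a} \cite{Mu}. Our basis is modelled on the theta functions of \cite{GHK}, and the use of pluricanonical forms for the exceptional singularities goes back to Dolgachev \cite{D}. What we add is the computation of this ring for $F_f$, its identification with the ring of $\X_{(f,G)}$, and the resulting classification. We prove analytic invariance only: we do not know whether the topological type of $F_f$ determines the stack when $n\ge4$.

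\smallskip
The paper is arranged as follows. Section 1 fixes the class of polynomials, their transposes, and the dual groups. In Section 2, we define the Dolgachev ring and explain how to recover the stack from it. In Section 3, we define the Gabrielov ring, prove its invariance, and compute it for non-degenerate polynomials. Section 4 contains the main theorem and the equality of Dolgachev and Gabrielov numbers. In Section 5, we show that the transposed side determines the stack, for every value of the Gorenstein parameter, and we count the components of jet schemes. Section 6 gives examples, among them Arnold's exceptional singularities.

\section{Weighted homogeneous polynomials and their transposes}

Throughout, $n\ge3$ and $\NN=\ZZ_{\ge0}$. Let
\[
f(x_1,\dots,x_n)=\sum_{i=1}^Na_ix^{E_i},\qquad a_i\in\CC^*,
\]
where $E_1,\dots,E_N\in\NN^n$ are distinct. Let $E$ be the $N\times n$ matrix with rows $E_i$, and let $b_1,\dots,b_n\in\NN^N$ be its columns. We put $b_0:=(1,\dots,1)\in\NN^N$.

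\begin{definition}
The polynomial $f$ is {\em admissible} if
\begin{enumerate}
\item the equation $Eq=b_0$ has a unique solution $q\in\QQ^n$, and all $q_j$ are positive;
\item the set of critical points of $f$ is $\{0\}$.
\end{enumerate}
It is {\em invertible} if moreover $N=n$. We put $\kappa_f:=1-\sum_jq_j$.
\end{definition}

For invertible $f$, the Gorenstein parameter of \cite{ET1} is $|\det E|\,\kappa_f$. From now on $f$ is admissible. Then $R_f:=\CC[x_1,\dots,x_n]/(f)$ is a normal domain of dimension $n-1\ge2$.

\begin{definition}
The {\em transpose} of $f$ is $f^t:=\sum_{j=1}^ny^{b_j}\in\CC[y_1,\dots,y_N]$. We put
\[
F_f:=y_1\cdots y_N+f^t .
\]
\end{definition}

\begin{lemma}\label{lem:columns}
Each of $b_1,\dots,b_n$ has an entry equal to zero. Up to a scalar, $b_0=\sum_jq_jb_j$ is the only linear relation among $b_0,\dots,b_n$.
\end{lemma}
\begin{proof}
The polynomial $f$ is irreducible and singular at the origin, so no variable divides it. The second statement is condition (1).
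\end{proof}

We shall use the following form of the classification of Kreuzer and Skarke \cite{KS}.

\begin{proposition}\label{prop:KS}
Let $f$ be invertible without monomials $x_jx_l$, $j\ne l$. After renumbering the monomials, the $i$-th one is $x_i^{d_i}$ or $x_i^{d_i}x_{\pi(i)}$, where $d_i\ge2$ and $\pi$ is a partially defined injective map without fixed points. In particular,
\begin{equation}\label{eq:KS}
\langle w,b_j\rangle=d_jw_j+w_{\pi^{-1}(j)}\qquad(w\in\QQ^n),
\end{equation}
the last term being omitted if $j$ is not in the image of $\pi$. \qed
\end{proposition}

The hypothesis on the monomials holds whenever $\kappa_f\ge0$, because a monomial $x_jx_l$ forces $q_j+q_l=1$ and we have $n\ge3$.

Let $H\subset(\CC^*)^N$ be a finite group which leaves $F_f$ invariant, and let
\[
\Lambda:=\{w\in\QQ^N\mid (e^{2\pi \sqrt{-1}w_1},\dots,e^{2\pi\sqrt{-1}w_N})\in H\},\qquad |w|:=w_1+\dots+w_N .
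\]
For $w\in\Lambda$, the numbers $|w|$ and $\langle w,b_j\rangle$ are integers.

\begin{definition}
The {\em dual group} of $H$ is $G:={\rm Hom}(L,\CC^*)\subset(\CC^*)^n$, where
\begin{equation}\label{eq:L}
L:=\Big(\bigoplus_{j=1}^n\ZZ\vec x_j\oplus\ZZ\vec f\,\Big)\Big/\Big\{\sum_{j=1}^n\langle w,b_j\rangle\vec x_j-|w|\vec f\ \Big|\ w\in\Lambda\Big\}.
\end{equation}
\end{definition}

For $H=\{1\}$ these are the maximal grading $L_f$ and the maximal abelian symmetry group $G_f$ of \cite{ET1}. In general $G$ has finite index in $G_f$. Every subgroup of finite index occurs, since its additional relations are rational combinations of those of $L_f$. For invertible $f$ this is the duality of groups of \cite{Kr,ET2}. The group $L$ has rank one, and $\vec x_j\mapsto q_j$, $\vec f\mapsto1$ defines a degree map $L\to\QQ$.

\section{Dolgachev rings for pairs $(f,G)$}

Let $U:=f^{-1}(0)\setminus\{0\}$ and
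\[
\X_{(f,G)}:=[U/G].
\]
This is a smooth Deligne--Mumford stack of dimension $n-2$. Each $\vec l\in L$ defines a line bundle on it. By normality, its space of sections is the graded piece $R_{f,\vec l}$. The residue of $dx_1\wedge\dots\wedge dx_n/f$ is a nowhere vanishing volume form on $U$, so the canonical bundle $K$ corresponds to
\[
\vec\omega:=\vec f-\vec x_1-\dots-\vec x_n .
\]

\begin{definition}
The {\em Dolgachev ring} of $(f,G)$ is
\[
\Dol(f,G):=\bigoplus_{k\in\ZZ}H^0(\X_{(f,G)},K^k)=\bigoplus_{k\in\ZZ}R_{f,k\vec\omega}.
\]
The {\em Dolgachev numbers} are the orders, different from $1$, of the generic isotropy groups along the prime divisors of $\X_{(f,G)}$.
\end{definition}

The element $\vec\omega$ has degree $\kappa_f$. Hence $\Dol(f,G)$ is the canonical ring if $\kappa_f>0$ and the anticanonical ring if $\kappa_f<0$. In both cases it is the ring of invariants $R_f^P$ of the finite group $P=\ker(\vec\omega:G\to\CC^*)$. If $\kappa_f=0$, then $\vec\omega$ has finite order $h$, and $\Dol(f,G)=\CC[\varepsilon^{\pm1}]$ with $\varepsilon$ of degree $h$.

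Below, a prime marks the objects attached to a second pair $(f',G')$ in $n$ variables.

\begin{proposition}\label{prop:recon}
Let $P\subset\ker\vec\omega$ and $P'\subset\ker\vec\omega'$ be finite subgroups. Suppose that we are given an isomorphism $G/P\simeq G'/P'$ taking $\vec\omega$ to $\vec\omega'$, and an equivariant isomorphism $R_f^P\simeq R_{f'}^{P'}$. Then $\X_{(f,G)}\simeq\X_{(f',G')}$. If $n\ge4$, there are also an isomorphism $G\simeq G'$ taking $\vec\omega$ to $\vec\omega'$ and an equivariant isomorphism $R_f\simeq R_{f'}$.
\end{proposition}
\begin{proof}
The group $P$ preserves a volume form on $U$. If an element of $P$ fixes a divisor pointwise, its differential at a general point of this divisor is therefore the identity. Having finite order, the element acts trivially on $U$, so it is $1$. Thus $P$ acts freely in codimension one, and the same holds for $P'$.

The given isomorphism preserves the vertex, which is the only fixed point. We may therefore put $Q:=U/P=U'/P'$. Let $Q^\circ\subset Q$ be the open set over which both actions are free. Its complement has codimension at least two. Let $W$ be the normalization of $Q$ in $(U\times_QU')|_{Q^\circ}$. The finite maps $W\to U$ and $W\to U'$ are \'etale in codimension one. By purity of the branch locus they are \'etale, and so they are torsors under $P'$ and $P$ respectively. The group $\widehat G:=G\times_{G/P}G'$ acts on $W$, and its projections onto $G$ and $G'$ have kernels $P'$ and $P$. Hence
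\[
[U/G]\simeq[W/\widehat G]\simeq[U'/G'].
\]

If $n\ge4$, then $U$ and $U'$ are simply connected \cite[Theorem 5.2]{Mi}. A component $W_0$ of $W$ then maps isomorphically onto both. Each of $P$ and $P'$ permutes the components simply transitively, so the stabilizer of $W_0$ in $\widehat G$ maps isomorphically onto $G$ and onto $G'$. Taking regular functions on $W_0$ gives the last statement.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $f$ and $f'$ be as in Proposition~\ref{prop:KS}. Suppose that there are an isomorphism $G_f\simeq G_{f'}$ taking $\vec\omega$ to $\vec\omega'$ and an equivariant isomorphism $R_f\simeq R_{f'}$. Then $f'$ is obtained from $f$ by permuting and rescaling the variables.
\end{lemma}
\begin{proof}
By comparing the cotangent spaces at the vertex, we may permute the variables so that the isomorphism $L_f\simeq L_{f'}$ preserves each $\vec x_j$. It then preserves $\vec f=\vec\omega+\sum_j\vec x_j$ as well. So the groups of relations in \eqref{eq:L} agree. This means that $E'=SE$ for a matrix $S\in{\rm GL}_n(\ZZ)$ all of whose row sums are $1$.

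Let $w$ be a row of $S$, so that $\langle w,b_j\rangle\ge0$ for all $j$. If $w_j<0$, then by \eqref{eq:KS} the index $i=\pi^{-1}(j)$ exists, $w_i>0$, and
\[
w_i+w_j\ge-(d_j-1)w_j\ge1 .
\]
These pairs $\{i,j\}$ are disjoint and $|w|=1$. Hence either $w$ is a unit vector $e_i$, or $w=2e_i-e_{\pi(i)}$ with $d_{\pi(i)}=2$. In the second case the corresponding monomial of $f'$ is $x_i^{2d_i}$ or $x_i^{2d_i}/x_{\pi^2(i)}$, and the latter is a monomial only if $\pi^2(i)=i$. In both cases $x_i$ is the only variable with exponent at least two. By Proposition~\ref{prop:KS} for $f'$, each $i$ occurs for exactly one row.

Let $J$ be the set of $i$ for which the second case occurs. The map $\pi$ divides $J$ into paths and cycles. Up to sign, $\det S$ is the product of a factor $2^l$ for each path with $l$ elements and a factor $2^l-1$ for each cycle with $l\ge2$ elements. Therefore $J$ is empty, and $f$ and $f'$ have the same monomials. Since $\det E\ne0$, the coefficients can be adjusted by rescaling.
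\end{proof}

\section{Gabrielov rings for pairs $(\Phi,H)$}

We allow $p\ge0$ invertible parameters; the main case is $p=0$. Let $Y:=\CC^N\times(\CC^*)^p$ with coordinates $y_1,\dots,y_{N+p}$, and let $T:=(\CC^*)^{N+p}\subset Y$. Let $H\subset{\rm SL}_N(\CC)$ be a finite diagonal group acting on the first factor, with lattice $\Lambda$ as in Section 1. We put $M:=\Lambda\oplus\ZZ^p$ and keep the notation $|w|=w_1+\dots+w_N$ for $w\in M$. We write $w\le w'$ if $w'-w\in\NN^N\times\{0\}$.

Let $\OO:=\CC[[t]]$. For $w\in M$ put
\[
Y_w:=t^wY(\OO)=\{(t^{w_1}\eta_1,\dots,t^{w_{N+p}}\eta_{N+p})\mid\eta\in Y(\OO)\}.
\]
If $w\le w'$, then $Y_{w'}$ is cut out of $Y_w$ by $|w'|-|w|$ coordinates. A {\em sector} is the union of the $Y_w$ for $w$ in one class of $M/\ZZ^N=H\times\ZZ^p$. Its elements are called {\em loops}, and different sectors are regarded as disjoint. For $p=0$ and $H=\{1\}$, the only sector is $\CC((t))^N$.

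\begin{definition}
A {\em cylinder} is the preimage in some $Y_w\simeq Y(\OO)$ of a Zariski closed subset of $Y(\OO/t^m)$, for some $m\ge1$. Its {\em codimension} is $|w|$ plus the codimension of this subset. A {\em cycle} is a finite integral combination of irreducible cylinders which is invariant under $H$.
\end{definition}

The codimension does not depend on $w$ and $m$. It may be negative.

We now define the fusion product (cf.\ \cite{BD,KV,Bu}). Let $\alpha$ and $\alpha'$ be cycles in $Y_w$ and $Y_{w'}$, both defined modulo $t^m$. Consider the smooth family over the $s$-line
\[
\Y^m_{w,w'}:=\big\{(s,\eta)\ \big|\ s\in\CC,\ \eta\in Y\big(\CC[t]/t^m(t-s)^m\big)\big\}.
\]
We think of its points as
\begin{equation}\label{eq:twopoint}
y=t^w(t-s)^{w'}\eta .
\end{equation}
The fibre over $s=0$ is a truncation of $Y_{w+w'}$. For $s\ne0$ we expand $y$ at $t=0$ and at $t=s$, in the local parameters $t$ and $t-s$. By the Chinese remainder theorem, this identifies the fibre with the product of the truncations of $Y_w$ and $Y_{w'}$. The identification is algebraic on a cyclic cover of $\{s\ne0\}$, and a change of branches changes it by an element of $H\times H$. Hence $\alpha\times\alpha'$ defines an algebraic cycle on the part $s\neq0$ of $\Y^m_{w,w'}$.

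\begin{definition}
The {\em product} $\alpha*\alpha'$ is the intersection of the closure of this cycle with the divisor $s=0$, regarded as a cycle in $Y_{w+w'}$.
\end{definition}

Raising $m$ amounts to a smooth pull-back. Lowering $w$ and $w'$ embeds $\Y_{w,w'}:=\varprojlim_m\Y^m_{w,w'}$ into the new family as a closed subscheme given by finitely many linear equations. Specialization commutes with both operations \cite[Section 10.1]{Fu}, so the product is well defined. We extend it bilinearly. Codimensions add under $*$, and $[Y_w]*[Y_{w'}]=[Y_{w+w'}]$.

\begin{definition}
An $H$-invariant polynomial $\Phi\in\CC[y_1,\dots,y_{N+p}]$ is {\em logarithmic} if, for each $k\in\ZZ$, every irreducible cylinder on which $\ord_t\Phi(y)\ge k$ has codimension at least $k$. Those of codimension $k$ are called {\em critical of degree $k$}. We denote by
\[
A(\Phi,H)=\bigoplus_{k\in\ZZ}A_k
\]
the group of cycles whose components are critical. For $p=0$, we denote by $A^+(\Phi,H)$ the subgroup of cycles supported on loops with $\ord_ty_i>0$ for all $i$.
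\end{definition}

We have $A_k*A_{k'}\subset A_{k+k'}$. Indeed, for $y$ as in \eqref{eq:twopoint} and large $m$, divisibility of $\Phi(y)$ by $t^k(t-s)^{k'}$ is a closed condition on $\Y^m_{w,w'}$, and at $s=0$ it says that $\ord_t\Phi(y)\ge k+k'$. On a critical cylinder of degree $k$, the coefficient of $t^k$ in $\Phi(y)$ is not identically zero. Taking its divisor defines a map
\[
\delta:A_k\to A_{k+1}.
\]
The subgroup $A^+(\Phi,H)$ is closed under $*$ and $\delta$.

\begin{proposition}\label{prop:inv}
Let $\Phi$ and $\Phi'$ be logarithmic.
\begin{itemize}
\item[{\rm (i)}] Let $\varphi$ be an automorphism of $Y$ over $(\CC^*)^p$ which commutes with $H$ and satisfies $\Phi'\circ\varphi=c\,\Phi$ with $c\in\CC^*$. Then $\varphi$ induces an isomorphism $A(\Phi,H)\simeq A(\Phi',H)$ which respects degrees, sectors, $*$, and $\delta$.
\item[{\rm (ii)}] Let $p=0$. Let $\varphi$ be a formal automorphism of $(\CC^N,0)$ which commutes with $H$ and such that $\Phi'\circ\varphi$ is a unit times $\Phi$. Then the same holds for $A^+(\Phi,H)$ and $A^+(\Phi',H)$.
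\end{itemize}
\end{proposition}
\begin{proof}
Write $\varphi_i=\sum_bc_{ib}y^b$. Substituting \eqref{eq:twopoint} gives
\begin{equation}\label{eq:subst}
\varphi_i(y)=t^{w_i}(t-s)^{w_i'}\sum_bc_{ib}\,t^{\langle w,b\rangle-w_i}(t-s)^{\langle w',b\rangle-w'_i}\eta^b .
\end{equation}
The exponents in the sum are integers because $\varphi$ commutes with $H$.

(ii) In each sector, the loops of positive order form the set $Y_w$ with $w\in(0,1]^N$. For such $w$ and $w'$, the exponents in the sum are non-negative and tend to infinity with $b$. The same holds for $\varphi^{-1}$. Hence $\varphi$ acts by algebraic automorphisms on the truncations of $Y_w$ and on $\Y^m_{w,w'}$, compatibly with the expansions. So it preserves codimensions and products. The unit does not change the order of $\Phi(y)$, and it multiplies the leading coefficient by a non-zero constant. This proves (ii).

(i) Now the sums are finite. So $\varphi$ maps $\Y_{w,w'}$ into $\Y_{v,v'}$ for some $v\le w$ and $v'\le w'$, and likewise for $\varphi^{-1}$. Thus $\varphi$ identifies $\Y_{w,w'}$ with the closed subscheme $\{\varphi^{-1}(y)\in\Y_{w,w'}\}$ of $\Y_{v,v'}$, which is given by finitely many equations. The same is true for $Y_w$, and these identifications commute with the expansions. The multiplicities in a product are lengths of local rings at generic points, and these do not change in the limit $m\to\infty$. Therefore $\varphi$ permutes the irreducible cylinders of each sector and respects $*$.

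It remains to show that $\varphi$ preserves codimensions. For two nested irreducible cylinders, the difference of the codimensions is the maximal length of a chain of irreducible cylinders between them. Any two cylinders of a sector lie in a common $Y_w$. So $\varphi$ changes the codimension by an integer $e$ which depends only on the sector. Since codimensions add under $*$, the map $e:H\times\ZZ^p\to\ZZ$ is a homomorphism. Let $w$ be one of the last $p$ unit vectors. Then $Y_w$ has codimension $0$, and $\ord_t\Phi\ge0$ on it. As $\Phi'$ is logarithmic, $e(w)\ge0$. By symmetry $e(w)\le0$. Since $H$ is finite, $e=0$.
\end{proof}

We compute $A(\Phi,H)$ for the following class. For $w\in M$, let $\Phi_w$ be the sum of those terms $c\,y^\beta$ of $\Phi$ for which $\langle w,\beta\rangle$ is minimal, and let $\mu(w)$ be this minimum.

\begin{definition}
An $H$-invariant polynomial
\[
\Phi=y_1\cdots y_N+\sum_{j=1}^nc_jy^{\beta_j},\qquad c_j\in\CC^*,
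\]
with distinct exponents is {\em non-degenerate} if
\begin{enumerate}
\item each $\beta_j$ has a zero among its first $N$ entries;
\item for each $w\in M$, the function $\Phi_w$ and its differential have no common zero on $T$;
\item the hypersurface $\{\Phi_w=0\}\subset T$ is irreducible whenever $\Phi_w$ contains $y_1\cdots y_N$ and at least one other term.
\end{enumerate}
\end{definition}

For such $\Phi$ we put $r_j(w):=\langle w,\beta_j\rangle-|w|$ and
\[
\sigma:=\{w\in M\mid r_j(w)\ge0\text{ for all }j\},\qquad
\sigma^\circ:=\{w\in M\mid r_j(w)\ge1\text{ for all }j\}.
\]
Let $\ZZ[M]$ be the group ring, with basis $u^w$ and grading $\deg u^w=|w|$. Let $B$ be the subring generated by $\ZZ[\sigma]$ and
\[
\theta:=u^{e_1}+\dots+u^{e_N}.
\]
Since $r_j(e_i)\ge-1$, we have $\theta\,\ZZ[\sigma^\circ]\subset\ZZ[\sigma]$.

\begin{theorem}\label{thm:ring}
A non-degenerate polynomial $\Phi$ is logarithmic. There is an isomorphism of graded rings $(A(\Phi,H),*)\simeq B$ which sends $[Y_w]$ to $u^w$ for $w\in\sigma$ and turns $\delta$ into multiplication by $\theta$. Moreover,
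\[
B/\theta B=\ZZ[\sigma]/\theta\,\ZZ[\sigma^\circ].
\]
For $p=0$, the subgroup $A^+(\Phi,H)$ corresponds to the span of the $u^w\theta^c$ with $c\ge0$, $w\in\sigma$, and all $w_i>0$.
\end{theorem}

In particular, $*$ is commutative and associative on $A(\Phi,H)$.

\begin{definition}
The {\em Gabrielov ring} of $(\Phi,H)$ and, for $p=0$, the {\em local Gabrielov ring} are
\[
\Gab(\Phi,H):=A/\delta A,\qquad \Gab^{\rm loc}(\Phi,H):=\ZZ\oplus A^+/\delta A^+,
\]
where $A=A(\Phi,H)$ and $A^+=A^+(\Phi,H)$.
\end{definition}

By Proposition~\ref{prop:inv}, for $p=0$ the first is an invariant of the embedded affine hypersurface $\Phi=0$ and the second is an invariant of its germ at the origin, each taken with the action of $H$.

The proof of Theorem~\ref{thm:ring} rests on two lemmas. The first uses the standard stratification of arcs for Newton non-degenerate polynomials (cf.\ \cite{Gu}). Put
\[
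S_{w,k}:=\{y\in t^wT(\OO)\mid\ord_t\Phi(y)\ge k\}.
\]
We call a pair $(w,c)\in\sigma\times\NN$ {\em reduced} if $c=0$ or $w\notin\sigma^\circ$.

\begin{lemma}\label{lem:comp}
The polynomial $\Phi$ is logarithmic. Its critical cylinders are the closures $Z_{w,c}$ of the sets $S_{w,|w|+c}$ for the reduced pairs $(w,c)$. They are distinct and $H$-invariant, and $Z_{w,c}$ has degree $|w|+c$.
\end{lemma}
\begin{proof}
Let $y=t^w\eta$ with $\eta=\sum_l\eta^{(l)}t^l\in T(\OO)$. Then $\ord_t\Phi(y)\ge\mu(w)$, and the coefficient of $t^{\mu(w)}$ is $\Phi_w(\eta^{(0)})$. For $l\ge1$, the coefficient of $t^{\mu(w)+l}$ is
\[
d\Phi_w(\eta^{(0)})\cdot\eta^{(l)}+(\text{a function of }\eta^{(0)},\dots,\eta^{(l-1)}).
\]
So $S_{w,k}=t^wT(\OO)$ if $k\le\mu(w)$. If $k>\mu(w)$, then by condition (2) these equations define a smooth scheme, which is an iterated affine bundle over $\{\Phi_w=0\}\subset T$. Hence $S_{w,k}$ is empty or of pure codimension
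\[
|w|+\max(0,k-\mu(w)).
\]
Since $\mu(w)\le|w|$, this number is at least $k$. Equality holds if and only if $\mu(w)=|w|\le k$, that is, $w\in\sigma$ and $c:=k-|w|\ge0$. In this case $S_{w,k}$ is empty if $(w,c)$ is not reduced, because then $c\geq1$ and $\Phi_w$ is a monomial. Otherwise it is non-empty, and it is irreducible by condition (3).

Now let $Z$ be an irreducible cylinder on which $\ord_t\Phi\ge k$. No $y_i$ vanishes identically on $Z$. If $w_i$ is the least order of $y_i$ on $Z$, then $Z\cap t^wT(\OO)$ is open and dense in $Z$, and it lies in $S_{w,k}$. The lemma follows.
\end{proof}

For any $(w,c)\in\sigma\times\NN$, let $C_{w,c}\subset Y_w$ be the subscheme on which the coefficients of $t^{|w|},\dots,t^{|w|+c-1}$ in $\Phi(y)$ vanish. It is given by $c$ equations, and $\ord_t\Phi\ge|w|+c$ on it. By Lemma~\ref{lem:comp}, it is a complete intersection and $[C_{w,c}]\in A_{|w|+c}$.

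\begin{lemma}\label{lem:mult}
The cycles $[C_{w,c}]$ with $(w,c)$ reduced form a basis of $A(\Phi,H)$. For all pairs in $\sigma\times\NN$ we have
\begin{align}
[C_{w,c}]*[C_{w',c'}]&=[C_{w+w',c+c'}],\qquad \delta[C_{w,c}]=[C_{w,c+1}],\label{eq:prod}\\
[C_{w,c+1}]&=\sum_{i=1}^N[C_{w+e_i,c}]\qquad\text{if }w\in\sigma^\circ.\label{eq:rel}
\end{align}
\end{lemma}
\begin{proof}
Let $(w,c)$ be reduced. The scheme $C_{w,c}\cap t^wT(\OO)=S_{w,|w|+c}$ is smooth, so $Z_{w,c}$ occurs in $[C_{w,c}]$ with multiplicity one. Every other component is some $Z_{w',c'}$ with $w'\ge w$ and $w'\ne w$, hence with $c'<c$. The first statement follows by induction on $c$.

For $y$ as in \eqref{eq:twopoint} we have $\Phi(y)=t^{|w|}(t-s)^{|w'|}\Psi$, where
\[
\Psi=\eta_1\cdots\eta_N+\sum_{j=1}^nc_j\,t^{r_j(w)}(t-s)^{r_j(w')}\eta^{\beta_j}.
\]
Let $m>c,c'$. The condition $\Psi\equiv0$ modulo $t^c(t-s)^{c'}$ consists of $c+c'$ equations. They define a subscheme $\mathcal C\subset\Y^m_{w,w'}$. Over $s\ne0$ the expansions identify it with the family with fibre $C_{w,c}\times C_{w',c'}$. Its fibre over $s=0$ is $C_{w+w',c+c'}$. All these fibres have codimension $c+c'$ in the fibres of $\Y^m_{w,w'}$. Therefore $\mathcal C$ is a complete intersection and none of its components lies in a fibre. In particular $s$ is not a zero divisor on $\mathcal C$.

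On a scheme of pure dimension, the cycle of an effective Cartier divisor is the intersection of this divisor with the cycle of the scheme \cite[Lemma 1.7.2]{Fu}. Applied to $s=0$ on $\mathcal C$, this gives the first formula in \eqref{eq:prod}. Applied to $C_{w,c+1}\subset C_{w,c}$, it gives the second.

If $w\in\sigma^\circ$, then $C_{w,1}$ is defined by $\eta_1(0)\cdots\eta_N(0)=0$. So $[C_{w,1}]=\sum_i[Y_{w+e_i}]$. Multiplying by $[C_{0,c}]$ gives \eqref{eq:rel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
Each $r_j$ extends to a valuation of the domain $\ZZ[M]$, by taking the minimum over the support of an element. By condition (1), $r_j(\theta)=-1$. Therefore
\begin{equation}\label{eq:div}
Q\in\ZZ[M]\text{ and }\theta Q\in\ZZ[\sigma]\quad\Longrightarrow\quad Q\in\ZZ[\sigma^\circ].
\end{equation}
Thus the surjection $\ZZ[\sigma]\to B/\theta B$ has kernel $\theta\,\ZZ[\sigma^\circ]$.

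The elements $u^w\theta^c$ satisfy the same relations \eqref{eq:rel} as the cycles $[C_{w,c}]$. Hence those with $(w,c)$ reduced span $B$. We claim that they are linearly independent. Otherwise there is a relation $\sum_{c=0}^lP_c\theta^c=0$ with $l\ge1$ and $P_l\ne0$, where $P_0\in\ZZ[\sigma]$ and $P_1,\dots,P_l$ are supported on $\sigma\setminus\sigma^\circ$. Put $Q_c:=\sum_{i\ge c}P_i\theta^{i-c}$. Then $Q_0=0$ and $\theta Q_{c+1}=Q_c-P_c$. By \eqref{eq:div} and induction, all $Q_c$ lie in $\ZZ[\sigma^\circ]$. This is impossible for $Q_l=P_l$.

By Lemma~\ref{lem:mult}, the rule $[C_{w,c}]\mapsto u^w\theta^c$ for reduced pairs defines an isomorphism of graded groups $A(\Phi,H)\to B$. By \eqref{eq:rel} and induction on $c$, the same rule holds for all pairs. By \eqref{eq:prod}, the isomorphism is multiplicative and turns $\delta$ into multiplication by $\theta$. Finally, $A^+(\Phi,H)$ is spanned by the $[Z_{w,c}]$ with all $w_i>0$. Both the change of basis in Lemma~\ref{lem:mult} and the relations \eqref{eq:rel} only increase $w$, which gives the last statement.
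\end{proof}

\section{Strange duality}

Let $f$ be admissible, and let $H$ and $G$ be as in Section 1. We write $z=(z_1,\dots,z_p)$ for the last $p$ coordinates of $Y$. Choose $\chi_1,\dots,\chi_n\in\NN^p$ and put
\[
F_f^\chi:=y_1\cdots y_N+\sum_{j=1}^nz^{\chi_j}y^{b_j},\qquad
\vec\xi(\nu):=\sum_{j=1}^n\langle\nu,\chi_j\rangle\,\vec x_j\in L\quad(\nu\in\ZZ^p).
\]
For $p=0$ this is $F_f$. For $p=1$ and $\chi_j=1$ it is the pencil $y_1\cdots y_N+zf^t$. For $p=n$ and $\chi_j=e_j$, all coefficients of $f^t$ vary and $\vec\xi$ is surjective.

\begin{lemma}\label{lem:nondeg}
The polynomial $F_f^\chi$ is non-degenerate.
\end{lemma}
\begin{proof}
Its exponents are $\beta_0=(b_0,0)$ and $\beta_j=(b_j,\chi_j)$. By Lemma~\ref{lem:columns}, condition (1) holds, and any three of them are linearly independent since $n\ge3$.

Suppose that a non-empty subsum of $F_f^\chi$ vanishes together with its differential at a point of $T$. Let $v_j$ be the values of its monomials at this point. Then $\sum v_j=0$ and $\sum v_j\beta_j=0$. By Lemma~\ref{lem:columns}, all terms occur and $v_j=-q_jv_0$ for $j\ge1$. Hence $\sum q_j=1$ and $\sum q_j(\beta_j-\beta_0)=0$. This gives
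\[
1=\prod_{j=1}^n|v_j/v_0|^{q_j}=\prod_{j=1}^nq_j^{q_j}<1,
\]
a contradiction. This proves condition (2), and it shows that every subsum is non-degenerate with respect to all faces of its Newton polytope.

A Laurent polynomial with this property and with a Newton polytope of dimension at least two defines a connected, hence irreducible, hypersurface in the torus \cite{Kh}. This gives condition (3) for subsums with at least three terms. The binomial $y^{\beta_0}+y^{\beta_j}$ defines an irreducible hypersurface in $T$ because $\beta_j-\beta_0$ has an entry $-1$.
\end{proof}

The ring $\Gab(F_f^\chi,H)$ is graded by the pairs $(k,\nu)\in\ZZ\times\ZZ^p$, where $\nu=\ord_tz$. Let
\[
\Lambda_0:=\{w\in\Lambda\mid\langle w,b_j\rangle=0\text{ for all }j\}.
\]
This lattice has rank $N-n$, which is the number of moduli in the coefficients of $f$. We fix logarithms of the coefficients $a_i$ and put $a^w:=\exp(\sum_iw_i\log a_i)$. The map $u^w\mapsto a^w$ makes $\CC$ an algebra over $\ZZ[\Lambda_0]$.

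We can now state the main result.

\begin{theorem}\label{thm:main}
Let $f$ be an admissible polynomial in $n\ge3$ variables, let $H$ be a finite group of diagonal symmetries of $F_f$, and let $G$ be its dual group.
\begin{itemize}
\item[{\rm (i)}] The part of degree $(0,0)$ of $\Gab(F_f^\chi,H)$ is $\ZZ[\Lambda_0]$, and there is an isomorphism of graded rings
\[
\Gab(F_f^\chi,H)\otimes_{\ZZ[\Lambda_0]}\CC\;\simeq\;\bigoplus_{(k,\nu)\in\ZZ\times\ZZ^p}R_{f,\,k\vec\omega+\vec\xi(\nu)} .
\]
In particular,
\[
\Gab(F_f,H)\otimes_{\ZZ[\Lambda_0]}\CC\simeq\Dol(f,G).
\]
\item[{\rm (ii)}] If $f$ is invertible, then $\Lambda_0=0$ and
\[
\Gab^{\rm loc}(F_f,H)\otimes\CC\;\simeq\;\bigoplus_{k\ge0}H^0(\X_{(f,G)},K^k).
\]
\end{itemize}
\end{theorem}
\begin{proof}
(i) By Theorem~\ref{thm:ring} and Lemma~\ref{lem:nondeg}, the Gabrielov ring is $\ZZ[\sigma]/\theta\,\ZZ[\sigma^\circ]$. For $(w,\nu)\in\Lambda\oplus\ZZ^p$ we have
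\[
r_j(w,\nu)=\langle w,b_j\rangle+\langle\nu,\chi_j\rangle-|w|,
\]
and Lemma~\ref{lem:columns} gives
\begin{equation}\label{eq:kappa}
\sum_{j=1}^nq_j\,r_j(w,0)=\kappa_f\,|w| .
\end{equation}
Hence the elements of $\sigma$ of degree $(0,0)$ form $\Lambda_0$. The set $\sigma^\circ$ has no element of degree $(-1,0)$, because $-\kappa_f<\sum_jq_j$. This proves the first statement.

Consider the ring homomorphism
\[
\rho:\CC[\sigma]\to\bigoplus_{k,\nu}\CC[x]_{k\vec\omega+\vec\xi(\nu)},\qquad u^{(w,\nu)}\mapsto a^wx^{r(w,\nu)},
\]
where $r=(r_1,\dots,r_n)$ and the image is placed in degree $(|w|,\nu)$. By \eqref{eq:L}, a monomial $x^m$ has degree $k\vec\omega+\vec\xi(\nu)$ if and only if $m=r(w,\nu)$ for some $w\in\Lambda$ with $|w|=k$. This $w$ is unique modulo $\Lambda_0$. So $\rho$ is well defined and induces an isomorphism of $\CC[\sigma]\otimes_{\CC[\Lambda_0]}\CC$ with its target.

We have $r(e_i,0)=E_i-(1,\dots,1)$. Therefore, for $(w,\nu)\in\sigma^\circ$,
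\[
\rho\big(\theta u^{(w,\nu)}\big)=a^w\,\frac{x^{r(w,\nu)}}{x_1\cdots x_n}\;f .
\]
When $(w,\nu)$ runs through the elements of $\sigma^\circ$ of degree $(k-1,\nu)$, the fraction runs through all monomials of degree
\[
(k-1)\vec\omega+\vec\xi(\nu)-\sum_j\vec x_j=k\vec\omega+\vec\xi(\nu)-\vec f .
\]
Thus in each degree $\rho(\theta\,\CC[\sigma^\circ])$ consists exactly of the multiples of $f$. This proves (i).

(ii) We claim that every $w\in\sigma$ with $|w|>0$ has only positive entries. By \eqref{eq:kappa}, the existence of such a $w$ implies $\kappa_f\ge0$, so Proposition~\ref{prop:KS} applies. Suppose that $w_j\le0$. By \eqref{eq:KS}, the index $i=\pi^{-1}(j)$ exists, $w_i>0$, and
\[
w_i+w_j\ge|w|-(d_j-1)w_j\ge|w| .
\]
The pairs $\{i,j\}$ obtained in this way are disjoint, and the entries outside them are positive. Since $n\ge3$, the sum of all entries exceeds $|w|$, which is absurd.

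Let $\sigma^+:=\{w\in\sigma\mid|w|>0\}$. By the claim and Theorem~\ref{thm:ring}, the group $A^+$ is spanned by the $u^w\theta^c$ with $w\in\sigma^+$. So the map
\[
A^+/\theta A^+\to\bigoplus_{k>0}(B/\theta B)_k
\]
is surjective. An element of its kernel is represented by an element $\theta Q$ supported on $\sigma^+$, where $Q\in\ZZ[\sigma^\circ]$ has only terms of degree at least $0$. The only element of $\sigma$ of degree $0$ is $0$, and $0\notin\sigma^\circ$. Hence $Q\in A^+$, and the map is injective. Now (ii) follows from (i).
\end{proof}

The numerical duality is obtained by reading off isotropy groups.

\begin{definition}
Let $f$ be invertible with $\kappa_f\ne0$. The grading defines an action of $\CC^*$ on $\Spec(\Gab(F_f,H)\otimes\CC)$. The {\em Gabrielov numbers} of $(F_f,H)$ are the orders, different from $1$, of its generic isotropy groups along the invariant prime divisors.
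\end{definition}

\begin{corollary}\label{cor:numbers}
Let $f$ be an invertible polynomial in $n\ge3$ variables with $\kappa_f\neq0$. The Dolgachev numbers of $(f,G)$ are equal to the Gabrielov numbers of $(F_f,H)$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, the spectrum is $f^{-1}(0)/P$ with $P=\ker\vec\omega$ and $\CC^*=G/P$. The isotropy group of the class of a point $x$ is the image of the stabilizer $G_x$ in $G/P$. At a general point of a divisor we have $G_x\cap P=\{1\}$, by the proof of Proposition~\ref{prop:recon}.
\end{proof}

\begin{remark}
Let $H=\{1\}$. Applied to a Fermat polynomial, Corollary~\ref{cor:numbers} shows that the Gabrielov numbers of $\sum y_i^{\gamma_i}+y_1\cdots y_n$ are $\gamma_1,\dots,\gamma_n$ if $\gamma_i\ge2$ and $\sum1/\gamma_i\ne1$. For $\kappa_f>0$ the Gabrielov numbers depend only on the germ, by Theorem~\ref{thm:main}(ii). So for $n=3$ and $\kappa_f>0$ they are the exponents of the normal form, and we obtain the main theorem of \cite{ET1} in this range without computing either triple.

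For $n=3$ and $\kappa_f<0$, the Gabrielov numbers of \cite{ET1} are related to $F_f$ only through a deformation. Corollary~\ref{cor:numbers} shows that they are invariants of the surface $\{F_f=0\}\subset\CC^3$. For $n=3$ and $\kappa_f=0$, the triple is $(3,3,3)$, $(2,4,4)$, or $(2,3,6)$. It is determined by the degree $h=3,4,6$ of the generator of the Gabrielov ring.
\end{remark}

\section{Consequences of the duality}

We first show that the transposed side determines the stack. If $\kappa_f=0$, the ring $\Dol(f,G)$ records only the order of $K$, and we use the pencil instead.

\begin{theorem}\label{thm:torelli}
Let $f$ and $f'$ be invertible polynomials in $n\ge3$ variables. Let $H$ be a finite group of diagonal symmetries of both $F_f$ and $F_{f'}$, with dual groups $G$ and $G'$. Assume that one of the following holds, where the automorphisms are required to commute with $H$.
\begin{itemize}
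\item[{\rm (i)}] We have $\kappa_f>0$, and a formal automorphism of $(\CC^n,0)$ takes $F_{f'}$ to a unit times $F_f$.
\item[{\rm (ii)}] We have $\kappa_f\ne0$, and a polynomial automorphism of $\CC^n$ takes $F_{f'}$ to a constant multiple of $F_f$.
\item[{\rm (iii)}] An automorphism of $\CC^n\times\CC^*$ over $\CC^*$ takes $y_1\cdots y_n+z(f')^t$ to a constant multiple of $y_1\cdots y_n+zf^t$.
\end{itemize}
Then $\X_{(f,G)}\simeq\X_{(f',G')}$. If $n\ge4$, then moreover $R_f\simeq R_{f'}$, equivariantly with respect to an isomorphism $G\simeq G'$.
\end{theorem}
\begin{proof}
In case (i), Proposition~\ref{prop:inv} and Theorem~\ref{thm:main} show that the two canonical rings are isomorphic. The first has Krull dimension $n-1\ge2$, which forces $\kappa_{f'}>0$. In case (ii), they show that the Dolgachev rings are isomorphic, which forces $\kappa_{f'}\ne0$. In both cases Proposition~\ref{prop:recon} applies with $P=\ker\vec\omega$ and $P'=\ker\vec\omega'$.

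In case (iii), we may set $z=1$ and use (ii) unless $\kappa_f=\kappa_{f'}=0$. So assume that both vanish, and put $\vec\xi:=\sum_j\vec x_j$. By Proposition~\ref{prop:inv} and Theorem~\ref{thm:main}, the bigraded ring $S:=\bigoplus_{k,\nu}R_{f,k\vec\omega+\nu\vec\xi}$ is isomorphic to the corresponding ring $S'$. Its part with $\nu=0$ is $\CC[\varepsilon^{\pm1}]$, where $\varepsilon$ is the constant $1$ placed in degree $(h,0)$ and $h$ is the order of $\vec\omega$. Hence $h=h'$. After rescaling by means of the grading, we may assume that $\varepsilon$ is sent to $\varepsilon'$. The kernel of $(k,\nu)\mapsto k\vec\omega+\nu\vec\xi$ is generated by $(h,0)$, so
\[
S/(\varepsilon-1)=R_f^P,\qquad P:=\ker\vec\omega\cap\ker\vec\xi .
\]
The group $P$ is finite, and the character group of $G/P$ is $\ZZ/h\oplus\ZZ$ with generators $\vec\omega$ and $\vec\xi$. The same holds for $f'$, and Proposition~\ref{prop:recon} applies again.
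\end{proof}

\begin{theorem}\label{thm:class}
Let $f$ and $f'$ be invertible polynomials in $n\ge3$ variables with $\kappa_f>0$ and $\kappa_{f'}>0$. The following are equivalent:
\begin{itemize}
\item[{\rm (i)}] the germs $(F_f^{-1}(0),0)$ and $(F_{f'}^{-1}(0),0)$ are isomorphic;
\item[{\rm (ii)}] the stacks $\X_{(f,G_f)}$ and $\X_{(f',G_{f'})}$ are isomorphic.
\end{itemize}
For $n\ge4$ they are also equivalent to
\begin{itemize}
\item[{\rm (iii)}] $f'$ is obtained from $f$ by permuting and rescaling the variables.
\end{itemize}
\end{theorem}
\begin{proof}
An isomorphism of the germs extends to an automorphism of $(\CC^n,0)$. So (i) implies (ii) by Theorem~\ref{thm:torelli}.

Let $n\ge4$. Isomorphic stacks have isomorphic canonical rings, so (ii) implies (iii) by Proposition~\ref{prop:recon} and Lemma~\ref{lem:rigid}. Clearly (iii) implies (i).

Let $n=3$, and let $(\alpha_1,\alpha_2,\alpha_3)$ be the Dolgachev numbers of $(f,G_f)$. Since $K$ has positive degree, $\sum1/\alpha_i<1$. By \cite[Sections 3 and 4]{ET1}, a holomorphic coordinate change then takes $F_f$ to $\sum y_i^{\alpha_i}+ay_1y_2y_3$ with $a\ne0$. Rescaling the variables and the equation gives $a=1$. Hence (ii) implies (i).
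\end{proof}

\begin{remark}\label{rem:nonormal}
Let $n\ge4$ and $\kappa_f>0$. By Theorem~\ref{thm:class}, the singularity $F_f=0$ is isomorphic to one of the form $\sum y_i^{\gamma_i}+y_1\cdots y_n=0$ with $\sum1/\gamma_i<1$ only if $f$ is a Fermat polynomial. The normal form used in \cite{ET1} is thus special to three variables.
\end{remark}

The ranks in Theorem~\ref{thm:main} have a meaning which does not involve the product. Let $J_{k-1}(V)$ be the jet scheme of morphisms $\Spec\CC[t]/t^k\to V$.

\begin{corollary}
Let $f$ be an invertible polynomial in $n\ge3$ variables and let $V=\{F_f=0\}\subset\CC^n$. For $k\ge1$, the number of irreducible components of $J_{k-1}(V)$ is
\[
\sum_{l=0}^k\dim H^0(\X_{(f,G_f)},K^l).
\]
\end{corollary}
\begin{proof}
Take $H=\{1\}$. The jet scheme is defined by $k$ equations in $(\OO/t^k)^n$. So its components correspond to the critical cylinders $Z_{w,c}$ of degree $k$ with $w\in\NN^n$. One of them has $w=0$. The others have $|w|>0$, and they form a basis of $A^+_k$ by the claim in the proof of Theorem~\ref{thm:main}(ii). The map $\delta$ is injective because $B$ is a domain. Hence ${\rm rank}\,A^+_l-{\rm rank}\,A_{l-1}^+=\dim H^0(\X_{(f,G_f)},K^l)$ for $l\ge1$, and $A_0^+=0$.
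\end{proof}

\section{Examples}

Let $f$ be invertible with coefficients $a_i=1$, and let $H=\{1\}$. The group $L_f/\ZZ\vec\omega$ is presented by the matrix $(E_{ij}-1)$, whose determinant is $\kappa_f\det E$. Suppose that the Gorenstein parameter is $1$. Then $L_f=\ZZ\vec\omega$, and Theorem~\ref{thm:main} gives
\[
\Gab^{\rm loc}(F_f,\{1\})\otimes\CC\simeq R_f .
\]
So the singularity $f=0$ itself is constructed from the arcs of the germ $F_f$. The variable $x_j$ is the class of $Y_w$ for the vector $w$ with $r(w)=e_j$, and the equation $f=0$ is the relation \eqref{eq:rel} for the sum of these $n$ vectors. Before dividing by $\theta$ we have
\[
A(F_f,\{1\})\simeq\ZZ[x_1,\dots,x_n,\theta]/(f-\theta x_1\cdots x_n).
\]
Up to sign, this is the polynomial used by Lekili and Ueda \cite{LU} to describe the mirror of the Milnor fibre of $f^t$.

This applies to the 14 exceptional unimodal singularities, with the polynomials listed in \cite[Section 6]{ET1}. Each of them is therefore the spectrum of the complexified local Gabrielov ring of the cusp singularity given by the Gabrielov numbers of its dual. Four cases are shown in Table~\ref{tab:arnold}. An example in four variables is $x_1^2+x_2^3+x_3^7+x_4^{43}$.

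\begin{table}[h]
\begin{center}
\small
\begin{tabular}{|c|c||c||c|c|c|}
\hline
Name & $f$ & $f^t$ & $x_1$ & $x_2$ & $x_3$\\
\hline\hline
$E_{12}$ & $x_1^2+x_2^3+x_3^7$ & $y_1^2+y_2^3+y_3^7$ & $(11,7,3)$ & $(7,5,2)$ & $(3,2,1)$\\
$E_{13}$ & $x_1^2+x_2^3+x_2x_3^5$ & $y_1^2+y_2^3y_3+y_3^5$ & $(8,4,3)$ & $(5,3,2)$ & $(2,1,1)$\\
$Z_{11}$ & $x_1^2+x_2^3x_3+x_3^5$ & $y_1^2+y_2^3+y_2y_3^5$ & $(8,5,2)$ & $(4,3,1)$ & $(3,2,1)$\\
$S_{12}$ & $x_1^3x_2+x_2^2x_3+x_3^2x_1$ & $y_1^3y_3+y_1y_2^2+y_2y_3^2$ & $(1,1,1)$ & $(1,2,1)$ & $(1,2,2)$\\
\hline
\end{tabular}
\end{center}
\caption{Orders $w$ of the arcs which give the generators of $R_f$}\label{tab:arnold}
\end{table}

\begin{example}
Let $f=x_1^2+x_2^3+x_3^5$, so that $\kappa_f<0$. The local Gabrielov ring is $\ZZ$. The ring $\Gab(F_f,\{1\})$ is generated by three cylinders $Y_w$ of loops with poles, namely those with $-w=(7,5,3)$, $(5,3,2)$, and $(3,2,1)$. They satisfy the equation $f=0$ of the singularity $E_8$.
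\end{example}

\begin{example}
Let $f=x_1^3x_2+x_2^3x_3+x_3^3x_1$, and let $H$ be the group of order $7$ with $\Lambda=\ZZ^3+\ZZ\cdot\frac17(4,1,2)$. Then $G=\CC^*$ and $\X_{(f,G)}$ is the Klein quartic. Its three holomorphic differentials $x_1,x_2,x_3$ correspond to the cylinders $Y_w$ with
\[
w=\tfrac17(4,1,2),\quad\tfrac17(2,4,1),\quad\tfrac17(1,2,4).
\]
These are the elements of age one in $H$, in agreement with the genus formula of \cite{ET2}. The three vectors have sum $(1,1,1)$, and the relation $\delta[Y_{(1,1,1)}]=0$ is the equation of the quartic. So the Gabrielov ring gives the complex structure of the curve as well as its genus.
\end{example}

\begin{example}
Let $f$ define an arbitrary smooth hypersurface $X\subset\PP^{n-1}$ of degree $d>n$. Choose $H$ with dual group $G=\CC^*$. By Theorem~\ref{thm:main}(i), the canonical ring of $X$ is the fibre of $\Gab(F_f,H)$ over the point of the torus $\Spec\CC[\Lambda_0]$ given by the coefficients of $f$.
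\end{example}

\end{document}
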